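\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[The rank-$2$ wobbly locus]{A short proof of the decomposition of the rank-$2$ wobbly locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pal and Pauly proved that the semi-stable rank-$2$ bundles with fixed determinant on a curve which
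carry a non-zero nilpotent Higgs field form a divisor in the moduli space, and they listed its
components. We give an elementary proof of their theorem. One tangent space computation shows that the
listed loci are distinct divisors, and one $2 \times 2$ gluing matrix shows that they contain every
wobbly bundle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth projective curve of genus $g \geq 2$ over $\CC$, with canonical bundle $K$,
and $\Lambda$ is a line bundle of degree $\lambda$ on $X$. We write $\M = \M_X(2,\Lambda)$ for the moduli
space of semi-stable bundles of rank $2$ and determinant $\Lambda$. Twisting by a line bundle, we may
take $\lambda \in \{0,1\}$. A bundle $E$ is \emph{wobbly} if some non-zero Higgs field
$\phi : E \to E \otimes K$ is nilpotent. The semi-stable wobbly bundles form a subset
$$ \Ww \subset \M, $$
and Laumon \cite[Remarque 3.6 (ii)]{L} recorded Drinfeld's claim that it has pure codimension $1$.

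\bigskip

For $1 \leq k \leq g-\lambda$, let $\Ww_k^0 \subset \M$ be the set of classes of semi-stable bundles
having a line subbundle $L$ of degree $1-k$ with $H^0(KL^2\Lambda^{-1}) \neq 0$, and let $\Ww_k$ be its
closure. Put $k_0 = \lceil \frac{g-\lambda}{2} \rceil$. The purpose of this note is to give a new proof
of the following precise form of Drinfeld's claim, due to Pal and Pauly \cite[Theorem 1.1]{PP}.

\begin{theorem} \label{main}
For both values of $\lambda$,
$$ \Ww = \Ww_{k_0} \cup \Ww_{k_0+1} \cup \ldots \cup \Ww_{g-\lambda}. $$
Each $\Ww_k$ in this union is an irreducible divisor, unless $(\lambda,k) = (0,g)$, in which case it
consists of exactly $2^{2g}$ irreducible divisors. Thus $\Ww$ has pure codimension $1$. Moreover, no two
terms of the union share a component.
\end{theorem}

The proof in \cite{PP}, which builds on \cite{P}, has two main steps. First, $\dim \Ww_k$ is computed by
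projecting a component of the nilpotent cone in the moduli space of Higgs bundles to $\M$. The
description of the general fiber given there presupposes that a general $E \in \Ww_k$ determines $L$.
This uniqueness was later proved by Nollau \cite[Theorem B]{N}, through dimension estimates based on the
theorems of Clifford and Martens. Second, the loci $\Ww_k$ with $k<k_0$ are shown to lie in $\Ww_{k_0}$.
This step rests on Bertram's resolution of the extension map by iterated blow-ups \cite{B}.

Purity has since been treated in higher rank and coprime degree by Pal \cite{P2}, using non-free rational
curves, and for the stack of $G$-bundles by F{\ae}rgeman and Kj{\ae}rsgaard \cite[Theorem 11.2.3.1]{FK},
using a $\mathcal{D}$-module of Beilinson and Drinfeld. These purity statements do not identify the
components.

\bigskip

We keep the parameter space of extensions used in \cite{PP} (see also \cite{L} and \cite[\S 3]{DEL}) and
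replace both steps. In place of the first, we compute the covectors that annihilate the differential of
the extension map. At a general point they are just the nilpotent Higgs fields vanishing on $L$. This
gives $\dim \Ww_k$ with no information on the fibers. It also separates the components, because $L$ can be
read off from the tangent hyperplane. The computation is suggested by Laumon's theorem that the nilpotent
cone is Lagrangian \cite{L}, but does not use it.

In place of the second step, we note that for $k<k_0$ some section of $KL^2\Lambda^{-1}$ has a multiple
zero, and we reglue $E$ at that point. The resulting family is part of a Hecke curve of Narasimhan and
Ramanan \cite{NR}. Hecke curves at a multiple zero of a Higgs field were used by Hausel and Hitchin
\cite{HH} in their study of very stable Higgs bundles. Our argument is the same for all parities of $g$
and $\lambda$, and it covers strictly semi-stable bundles. Neither the moduli space of Higgs bundles nor
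any blow-up is needed.

\bigskip

For the divisors, Nollau's uniqueness theorem now follows in a few lines.

\begin{theorem} \label{unique}
Let $Y$ be an irreducible component of $\Ww$ containing a stable bundle. A general $E \in Y$ has, up to a
scalar, exactly one non-zero nilpotent Higgs field, and this field spans the conormal line of $Y$ at $E$.
\end{theorem}

Sections 2 and 3 contain the proofs, and Section 4 illustrates the tangent space computation in two
cases. The results of \cite{PP} on maximal subbundles and on divisor classes are not discussed here.

\section{Proof of Theorem \ref{main}}

We use the following textbook facts, for which see \cite{LP} and \cite[Chapter IV]{ACGH}.

\begin{itemize}
\item[(a)] The variety $\M$ is irreducible of dimension $3g-3$, and stability and semi-stability are open
conditions in families. The stable locus $\M^s$ is smooth, with tangent space $H^1(\End_0 E)$ at $E$,
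where $\End_0$ denotes trace-free endomorphisms. The differential of a classifying map to $\M^s$ is the
Kodaira--Spencer map. Serre duality and the trace pairing give $T^*_E \M = H^0(\End_0 E \otimes K)$.
\item[(b)] Let $\alpha : S^e(X) \to \Pic^e(X)$ be the map $D \mapsto \Oo(D)$. The image of $d\alpha_D$ in
$H^1(\Oo)$ has annihilator $H^0(K(-D)) \subset H^0(K)$. The minimum of $h^0(\Oo(D))$ on $S^e(X)$ is
$\max(1, e-g+1)$.
\end{itemize}

Let $\phi \neq 0$ be a nilpotent Higgs field on a semi-stable bundle $E$ of determinant $\Lambda$. Its
kernel is a line subbundle $L$, which gives an exact sequence
\begin{equation} \label{ext}
0 \longrightarrow L \overset{i}{\longrightarrow} E \overset{\pi}{\longrightarrow} \Lambda L^{-1}
\longrightarrow 0 .
\end{equation}
Whenever $\deg L = 1-k$, we write
$$ N = L^2\Lambda^{-1}, \qquad d = -\deg N = 2k-2+\lambda, \qquad e = \deg KN = 2g-2k-\lambda . $$
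Since $\phi^2=0$, we have $\phi = i u \pi$ for a non-zero $u \in H^0(KN)$. Conversely, any sequence
\eqref{ext} and any such $u$ give a non-zero nilpotent field (this is the criterion of
\cite[Lemma 3.1]{P}). Semi-stability forces $d \geq 0$ and the existence of $u$ forces $e \geq 0$, so
$1 \leq k \leq g-\lambda$. Hence $\Ww$ is the union of the $\Ww^0_k$. Note that
\begin{equation} \label{range}
k \geq k_0 \iff e \leq g, \qquad \text{and} \qquad e = 0 \iff (\lambda,k) = (0,g).
\end{equation}

\begin{remark} \label{kummer}
We have $d=0$ only for $(\lambda,k)=(0,1)$. In that case $h^0(KN) \geq g-1 > 0$ for every $L$, so
$\Ww_1^0 = \Ww_1 = \M \setminus \M^s$. This is the image of $\Pic^0(X)$ under the map
$L \mapsto L \oplus \Lambda L^{-1}$, which has finite fibers. It is therefore irreducible of
dimension $g$.
\end{remark}

The set $\Ww$ is closed. Indeed, it contains $\M \setminus \M^s$, and $\Ww \cap \M^s$ is the projection
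of the closed subset $\{\det \phi = 0\}$ of the projective bundle $\PP(T^*\M^s)$. Consequently
\begin{equation} \label{union}
\Ww = \Ww_1 \cup \ldots \cup \Ww_{g-\lambda}.
\end{equation}

\bigskip

Until the end of the proof of Proposition \ref{components} we consider only indices $k$ with $d>0$. Let
$$ \tilde{Z}_k = \{ (L,D) \in \Pic^{1-k}(X) \times S^e(X) \ : \ KL^2\Lambda^{-1} \cong \Oo(D) \}. $$
This is the pull-back under $\alpha$ of the connected \'etale cover $\Pic^{1-k}(X) \to \Pic^e(X)$,
$L \mapsto KL^2\Lambda^{-1}$, of degree $2^{2g}$. So $\tilde{Z}_k$ is smooth, and for $e=0$ it consists of
$2^{2g}$ points. For $e>0$ it is connected, because $\alpha$ is surjective on fundamental groups: its
restriction to a curve $X+(e-1)x_0$ induces the surjection
$\pi_1(X) \to H_1(X,\mathbb{Z}) = \pi_1(\Pic^e(X))$.

Let $\Ll$ be the pull-back of a Poincar\'e bundle to $\tilde{Z}_k \times X$. As $H^0(N)=0$ for all $L$,
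the direct image of $\Ll^2\Lambda^{-1}$ on $\tilde{Z}_k$ vanishes, and its first higher direct image is a
vector bundle of rank $d+g-1$ with fibers $H^1(N)$. The total space
$$ V_k = \{ (L,D,v) \ : \ (L,D) \in \tilde{Z}_k, \ v \in H^1(N) \} $$
is smooth of dimension $e+d+g-1 = 3g-3$. By the Leray spectral sequence, the tautological section defines
an extension on $V_k \times X$ whose member $E_v$ at $(L,D,v)$ is the extension \eqref{ext} of class $v$.
Let $V_k^s$ be the open set where $E_v$ is stable, and let
$$ f : V_k^s \longrightarrow \M^s $$
be the classifying map.

The next lemma consists of two counts of a familiar kind; compare \cite[\S 1]{LN} and
\cite[Lemma 2.4]{PP}.

\begin{lemma} \label{general}
Fix any $(L,D) \in \tilde{Z}_k$. For general $v \in H^1(N)$,
\begin{enumerate}
\item the bundle $E_v$ is stable;
\item the map $H^0(K(-D)) \to H^1(KN)$, $\omega \mapsto \omega v$, is injective.
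\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $E_v$ has a line subbundle of degree at least $\lambda/2$. Since $\deg L < \lambda/2$,
the map $\pi$ identifies it with $\Lambda L^{-1}(-A)$, where $A$ is effective of degree $n \leq d/2$. The
extension splits over this subsheaf, so $v$ lies in the kernel of $H^1(N) \to H^1(N(A))$. This kernel is
a quotient of the $n$-dimensional space $H^0(N(A)|_A)$. As $A$ varies in $S^n(X)$, the kernels sweep out
a set of dimension at most $2n \leq d < h^1(N)$.

(2) Put $r = h^0(K(-D))$, which we may assume positive. Since $KN \cong \Oo(D)$, Serre duality gives
$h^1(KN) = r$. For $\omega \neq 0$ the sheaf map $\omega : N \to KN$ has torsion cokernel, so it is
surjective on $H^1$. Hence $\{v : \omega v = 0\}$ has codimension $r$ in $H^1(N)$. As $[\omega]$ varies in
$\PP^{r-1}$, these subspaces sweep out a set of codimension at least $1$.
\end{proof}

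By (1), $V_k^s$ is dense in $V_k$, and its components correspond bijectively to those of $\tilde{Z}_k$.
The map $f$ extends to the semi-stable locus of $V_k$, with image $\Ww_k^0$. Therefore
\begin{equation} \label{image}
\Ww_k = \overline{f(V_k^s)} .
\end{equation}

For $p = (L,D,v) \in V_k^s$ and $E = E_v$, let $C_p \subset H^0(\End_0 E \otimes K)$ be the annihilator
of the image of $df_p$.

\begin{proposition} \label{conormal}
There is an exact sequence
$$ 0 \longrightarrow H^0(KN) \xrightarrow{\ u \mapsto iu\pi\ } C_p \longrightarrow H^0(K(-D))
\xrightarrow{\ \omega \mapsto \omega v\ } H^1(KN). $$
\end{proposition}

\begin{proof}
A tangent vector to $V_k$ at $p$ deforms $E$ together with its subbundle $L$. Its image under $df_p$ is
thus represented by a \v{C}ech cocycle $\xi$ of trace-free endomorphisms preserving $L$. Let
$\psi \in H^0(\End_0 E \otimes K)$. In local splittings of \eqref{ext},
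$$ \xi = \begin{pmatrix} a & b \\ 0 & -a \end{pmatrix}, \qquad
\psi = \begin{pmatrix} \omega & \beta \\ \gamma & -\omega \end{pmatrix}, \qquad
\tr(\xi\psi) = 2a\omega + b\gamma . $$
Here $[a] \in H^1(\Oo)$ is the variation of $L$, and $\gamma = \pi\psi i$ is a global section of
$KN^{-1}$.

First vary only $v$. Then we may take $a=0$, and $[b] \in H^1(N)$ is the variation of $v$, which is
arbitrary. By Serre duality, $\psi$ annihilates all these vectors if and only if $\gamma=0$.

Assume that $\gamma=0$. Then $\psi$ preserves $L$ and acts on it by a global form $\omega \in H^0(K)$.
The class $2[a]$ is the variation of $KL^2\Lambda^{-1} \cong \Oo(D)$. Since $V_k \to S^e(X)$ is a
submersion, $2[a]$ runs through the image of $d\alpha_D$. So by (b),
$$ C_p = \{ \psi \ : \ \gamma = 0 \ \text{and} \ \omega \in H^0(K(-D)) \}. $$
Finally, $\psi \mapsto \psi + \omega \cdot \mathrm{id}$ identifies the trace-free fields having
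$\gamma = 0$ with $\Hom(E,LK)$. Applying $\Hom(-,LK)$ to \eqref{ext} gives the exact sequence
$$ 0 \longrightarrow H^0(KN) \longrightarrow \Hom(E,LK) \longrightarrow H^0(K)
\overset{\cdot v}{\longrightarrow} H^1(KN), $$
in which $\psi + \omega \cdot \mathrm{id}$ maps to $2\omega$. Restricting to the preimage of
$H^0(K(-D))$ proves the claim.
\end{proof}

\begin{proposition} \label{components}
Let $T$ be a component of $V_k^s$ and let $Y = \overline{f(T)}$.
\begin{enumerate}
\item The codimension of $Y$ in $\M$ is $\max(1,e-g+1)$.
\item If $Y$ is a divisor, then $Y$ determines $k$ and $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By generic smoothness, the codimension of $Y$ is the minimum of $\dim C_p$ for $p \in T$.
Proposition \ref{conormal} gives $\dim C_p \geq h^0(\Oo(D))$, and by Lemma \ref{general} equality holds
for general $v$. As $T$ maps onto $S^e(X)$, the claim follows from (b).

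(2) Suppose that $Y$ also comes from a component $T'$ of $V_{k'}^s$. The condition $\dim C_p = 1$ defines
dense open subsets of $T$ and of $T'$, whose images are constructible and dense in $Y$. So we can choose
$p = (L,D,v)$ and $p' = (L',D',v')$ in these subsets which map to the same smooth point $E$ of $Y$. Both
$C_p$ and $C_{p'}$ contain the conormal line of $Y$ at $E$, hence are equal to it. By Proposition
\ref{conormal}, a generator of this line is a Higgs field with kernel $L$ and zero divisor $D$, and
likewise with kernel $L'$ and zero divisor $D'$. Thus $(L,D) = (L',D')$, so $k=k'$ and $T=T'$.
\end{proof}

\bigskip

It remains to deal with the indices $k<k_0$. From now on $d=0$ is allowed again.

\begin{proposition} \label{inclusion}
If $1 \leq k<k_0$, then $\Ww_k \subset \Ww_{k+1}$.
\end{proposition}

\begin{proof}
Let $E$ be semi-stable with a line subbundle $L$ of degree $1-k$. Since $e>g$, the linear system $|KN|$
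contains a pencil. Its moving part defines a non-constant map $X \to \PP^1$, which is ramified at some
point $x$ because $g>0$. Some member of the pencil then contains $2x$, that is,
\begin{equation} \label{double}
H^0(K \otimes L(-x)^2 \otimes \Lambda^{-1}) \neq 0 .
\end{equation}
On a small Zariski neighbourhood $U$ of $x$, choose an equation $z$ of $x$ and a frame $(s_1,s_2)$ of $E$
such that $s_1$ generates $L$. For $t \in \CC$, let $E_t$ be the bundle which equals $E$ on
$X \setminus \{x\}$ and has the frame
$$ (s_1 + t z^{-1} s_2, \ s_2) $$
on $U$. This is an algebraic family with $E_0 = E$. The exterior product of the frame is $s_1 \wedge s_2$,
so $\det E_t = \Lambda$. The local generator
$$ z s_1 = z \, (s_1 + t z^{-1} s_2) - t \, s_2 $$
of $L(-x)$ is a section of $E_t$ which does not vanish at $x$ when $t \neq 0$. So for $t \neq 0$, the line
bundle $L(-x)$, of degree $1-(k+1)$, is a subbundle of $E_t$. By \eqref{double} and the openness of
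semi-stability, $E_t \in \Ww^0_{k+1}$ for all but finitely many $t$. Hence $E = E_0$ lies in $\Ww_{k+1}$.
This shows $\Ww_k^0 \subset \Ww_{k+1}$, and we take closures.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The decomposition of $\Ww$ follows from \eqref{union} and Proposition \ref{inclusion}. Let
$k_0 \leq k \leq g-\lambda$, so that $0 \leq e \leq g$ by \eqref{range}.

If $d>0$, then \eqref{image} and Proposition \ref{components} show that $\Ww_k$ is a union of irreducible
divisors, one for each component of $\tilde{Z}_k$. These divisors are pairwise distinct, also for
different $k$. Their number is $2^{2g}$ if $(\lambda,k)=(0,g)$ and $1$ otherwise.

If $d=0$, then $e = 2g-2 \leq g$ forces $g=2$. By Remark \ref{kummer}, $\Ww_1$ is then an irreducible
surface in the threefold $\M$. It differs from the other components because it has no stable point.
\end{proof}

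\section{Proof of Theorem \ref{unique}}

By the previous section, $Y = \overline{f(T)}$ for a unique component $T$ of some $V_k^s$. Let
$B \subset T$ be the proper closed subset where $\dim C_p > 1$, so that $\dim B \leq 3g-4$. Scaling $v$
defines a free action of $\CC^*$ on $T$ which leaves $f$ invariant, and hence preserves $B$. Therefore
$\dim \overline{f(B)} \leq 3g-5 < \dim Y$. For $j<k_0$, the locus $\Ww_j$ either has codimension at least
$2$ (Proposition \ref{components}) or has no stable point (Remark \ref{kummer}).

A general $E \in Y$ is thus a stable bundle and a smooth point of $Y$, and it lies outside $f(B)$, outside
the $\Ww_j$ with $j<k_0$, and outside the other components of $\Ww$. As $E \in \Ww$, it has a non-zero
nilpotent Higgs field. Let $\phi$ be any such field. Its kernel, its zero divisor and the class of
\eqref{ext} give a point $p$ of some $V_j^s$ with $f(p)=E$, and $\phi \in C_p$ by Proposition
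\ref{conormal}. By the choice of $E$ we have $p \in T \setminus B$. So $C_p$ is the conormal line of $Y$
at $E$, and $\phi$ spans it. \qed

\section{Examples}

\subsection{Genus $2$, $\lambda=1$}
Here $k=d=e=1$, so $D$ is a point $x$ and $H^0(K(-x))$ is spanned by one form $\omega$. The proof of Lemma
\ref{general} shows that $E_v$ is stable for all $v \neq 0$, and that $v \mapsto \omega v$ maps the plane
$H^1(N)$ onto the line $H^1(KN)$. By Proposition \ref{conormal}, the rank of $df$ drops from $2$ to $1$
over exactly one point of each line $\PP H^1(N)$. In particular, condition (2) of Lemma \ref{general} does
not follow from stability.

\subsection{Any genus, $\lambda=0$, $k=g$}
Here $D=0$ and $N = K^{-1}$. The components of $\Ww_g$ are indexed by the square roots $L$ of
$\Lambda K^{-1}$, and each is the closure of the image of a rational map
$\PP H^1(K^{-1}) = \PP^{3g-4} \dashrightarrow \M$. By Proposition \ref{conormal}, this map is an immersion
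at a stable point $[v]$ if and only if $v : H^0(K) \to H^1(\Oo)$ is invertible. The determinant of $v$ is
a form of degree $g$ on $\PP^{3g-4}$, and it is non-zero by Lemma \ref{general}.

\end{document}
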